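\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\UUU}{\mathscr{U}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\p}{\operatorname{p}_{\mathrm{a}}}
\newcommand{\types}[2]{$\mathrm{#1}_{#2}$}
\newcommand{\typeE}{$\widetilde{\mathrm{E}}_6$}

\makeatletter
\@addtoreset{equation}{subsection}
\makeatother
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
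\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Set-up}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}
\title{A rationality criterion for sextic hypersurfaces in $\PP(1,1,2,2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which hypersurfaces of degree $6$ in $\PP(1,1,2,2,3)$ are rational, with no restriction on the singularities. Apart from cones, the nonrational ones form two explicit classes of $\QQ$-Fano threefolds. Those of the first class are birational to conic bundles with bi-anticanonical discriminant. Those of the second are birational to smooth cubic threefolds, and every smooth cubic threefold occurs.
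\end{abstract}

\maketitle

\section{Introduction}

Sextic hypersurfaces in $\PP(1^2,2^2,3)$ form one of the four exceptional families in the theorem of F.~Campana and H.~Flenner on threefolds that contain a smooth rational surface with ample normal bundle \cite{CF}. The other three consist of cubics, quartic double solids and double Veronese cones. T.~Okada showed that a very general sextic is not stably rational \cite{Okada}. For individual members of the family, Yu.~Prokhorov proved the following.

\begin{theorem}[{\cite[Theorem~1.2]{P:sextic}}]
\label{thm:P}
Let $X\subset\PP(1^2,2^2,3)$ be a sextic with terminal $\QQ$-factorial singularities. If some non-Gorenstein point of $X$ is not moderate, then $X$ is rational. If all these points are moderate and the remaining singularities are at most four nodes or cusps, then $X$ is not rational.
\end{theorem}

The proof constructs a standard conic bundle over a surface $S$ with discriminant curve $\Delta\sim-2K_S$ and studies its Prym variety. Recently L.~Cavenaghi, L.~Katzarkov, D.~Pomerleano and Z.~Zhang proved Shokurov's conjecture that a standard conic bundle with $|2K_S+\Delta|\neq\varnothing$ is not rational \cite{CKPZ}. Together with \cite{CPS}, this settled the rationality problem for nodal quartic double solids. Applied to Prokhorov's conic bundle, it removes the bound on the number of nodes and cusps from Theorem~\ref{thm:P}. This leaves the sextics with other Gorenstein singularities, as well as those that are not $\QQ$-factorial or not terminal.

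In this paper we give the answer for all sextics. The types of singularities and the word ``cone'' are explained in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:main}
Let $X\subset\PP(1^2,2^2,3)$ be a reduced irreducible hypersurface of degree $6$. Then $X$ is not rational if and only if one of the following holds.
\begin{enumerate}
\item\label{main:A}
$X$ is terminal and $\QQ$-factorial, its non-Gorenstein points are moderate, and each of its Gorenstein singular points is of type \types{cA}{1}.
\item\label{main:cubic}
$X$ is terminal, its non-Gorenstein points are moderate, it has exactly one Gorenstein singular point, and this point is of type \types{D}{4}, \types{D}{5}, \types{E}{6} or \typeE.
\item\label{main:cone}
$X$ is a cone over a nonrational surface.
\end{enumerate}
\end{theorem}

The next theorem gives more information on the first two classes.

\begin{theorem}
\label{thm:more}
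\begin{enumerate}
\item\label{more:8}
A sextic as in Theorem~\ref{thm:main}\ref{main:A} has at most $8$ Gorenstein singular points, and this bound is attained.
\item\label{more:cubic}
A sextic as in Theorem~\ref{thm:main}\ref{main:cubic} is $\QQ$-factorial and birational to a smooth cubic threefold. Every smooth cubic threefold arises in this way, and all four types of singularities occur.
\item\label{more:stable}
Some sextics as in Theorem~\ref{thm:main}\ref{main:A} are stably rational.
\end{enumerate}
\end{theorem}

The relation between sextics with an \typeE-point and cubics with an Eckardt point was found in \cite[Proposition~6.6]{P:sextic}. Our construction of the cubic extends the one given there.

\begin{corollary}
Let $X\subset\PP(1^2,2^2,3)$ be a reduced irreducible sextic which is not a cone. If $X$ is not terminal, or is not $\QQ$-factorial, or has more than $8$ Gorenstein singular points, then $X$ is rational.
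\end{corollary}

We use two nonrationality results: the theorem of Clemens and Griffiths \cite{CG} in the case~\ref{main:cubic} of Theorem~\ref{thm:main}, and the theorem of the preprint \cite{CKPZ} in the case~\ref{main:A}. The ``only if'' part of Theorem~\ref{thm:main}, Theorem~\ref{thm:more} and the corollary do not depend on \cite{CKPZ}.

\section{Preliminaries}
\label{sec:prelim}
The ground field is $\CC$.

\subsection{Notation}
The coordinates on $\PP(1^2,2^2,3)$ are $s,t,u,v,w$, of weights $1,1,2,2,3$. For a hypersurface $X$ in this space we put
\[
X^\circ:=X\setminus\{s=t=0\}.
\]
We say that a reduced irreducible sextic $X$ is a \emph{cone} over a surface $Z$ if, in suitable coordinates, its equation does not involve one of the variables, and $Z$ is given by the same equation in the weighted projective space of the other four. Then $X$ is birational to $Z\times\PP^1$. Since unirational surfaces are rational, $X$ is rational if and only if $Z$ is.

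\subsection{Singularities}
A non-Gorenstein threefold singularity is \emph{moderate} \cite{Kawamata} if it is analytically isomorphic to
\[
\{x_1x_2+x_3^r+x_4^m=0\}/\mumu_r(a,-a,1,0),\qquad \gcd(r,a)=1,\quad m\ge1.
\]
Only $r=2$ will occur. We also need the following hypersurface singularities:
\[
\begin{array}{ll@{\qquad\quad}ll}
\mathrm{A}_n\colon & x_1^2+x_2^2+x_3^2+x_4^{n+1}=0, &
\mathrm{D}_n\colon & x_1^2+x_2^2+x_3^2x_4+x_4^{n-1}=0,\\[3pt]
\mathrm{E}_6\colon & x_1^2+x_2^2+x_3^3+x_4^4=0, &
\widetilde{\mathrm{E}}_6\colon & x_1^2+\psi(x_2,x_3,x_4)=0,
\end{array}
\]
where the initial form of $\psi$ defines a smooth plane cubic. All the singularities listed are terminal \cite{Reid}. A point is \emph{of type \types{cA}{1}} if it is of type \types{A}{n} for some $n\ge1$; nodes and cusps are the cases $n=1,2$. In the compound Du Val notation, \types{D}{4}, \types{D}{5}, \types{E}{6} are of type \types{cA}{2} and \typeE\ is of type \types{cD}{4}.

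The \emph{rank} of a threefold hypersurface singularity is the rank of the quadratic part of its equation. By the splitting lemma, the points of type \types{cA}{1} are exactly the isolated singularities of rank $\ge3$. The blowup of an \types{A}{n}-point is smooth for $n\le2$, and has a single singular point, of type \types{A}{n-2}, for $n\ge3$.

\begin{lemma}
\label{lem:DE}
Let $\phi=\phi_3+\phi_4+\cdots$ be a power series in $x_3,x_4$, where $\phi_d$ is a form of degree $d$. The singularity $x_1^2+x_2^2+\phi=0$ is of type \types{D}{4}, \types{D}{5} or \types{E}{6} if and only if the equations $\nabla\phi_3=0$, $\phi_4=0$ have no common solution in $\PP^1$.
\end{lemma}

\begin{proof}
This restates the usual recognition rules \cite[\S~16]{AGV}. The type is \types{D}{4} if and only if $\phi_3$ has three distinct roots. It is \types{D}{5} (resp.\ \types{E}{6}) if and only if, after a linear change of variables, $\phi_3=x_3^2x_4$ (resp.\ $\phi_3=x_3^3$) and $\phi_4(0,1)\neq0$. If $\phi_3=0$, then any root of $\phi_4$ is a common solution.
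\end{proof}

\section{Conic bundles}

A \emph{standard conic bundle} is a flat morphism $\pi\colon W\to S$ from a smooth projective threefold to a smooth projective surface such that the fibers are plane conics and $\rho(W/S)=1$. We will apply the following two results.

\begin{theorem}[{\cite[Theorem~3.1]{CKPZ}}]
\label{thm:CKPZ}
Let $W\to S$ be a standard conic bundle over a rational surface, with discriminant curve $\Delta$. If $2K_S+\Delta$ is nef, then $W$ is not rational.
\end{theorem}

\begin{theorem}[{see \cite[\S~4]{Isk}}]
\label{thm:Isk}
Let $V$ be a smooth projective geometrically rational surface over a field $\KK$ of characteristic $0$. If $K_V^2\ge5$ and $V(\KK)\ne\varnothing$, then $V$ is $\KK$-rational.
\end{theorem}

\begin{definition}
\label{def:special}
Let $S$ be a smooth projective rational surface, let $\UUU$ be a vector bundle of rank $2$ with $\det\UUU\simeq\OOO_S(K_S)$, and let $Q$ be a generically nondegenerate $\OOO_S$-valued quadratic form on $\UUU$. The equation $w^2=Q$ defines a threefold $W$ in the $\PP^2$-bundle of lines in $\UUU\oplus\OOO_S$. We call $\pi\colon W\to S$ a \emph{special conic bundle}. In a local frame of $\UUU$ its equation is
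\begin{equation}
\label{eq:special}
w^2=\alpha v^2+2\beta vz+\gamma z^2,\qquad \alpha,\beta,\gamma\in\OOO_S.
\end{equation}
The \emph{discriminant divisor} $\Delta$ is given by $\beta^2-\alpha\gamma=0$, so that $\Delta\sim-2K_S$. An irreducible component $\Gamma\subset\Delta$ is \emph{split} if $\pi^{-1}(\Gamma)$ is reducible.
\end{definition}

\begin{lemma}
\label{lem:special}
Let $\pi\colon W\to S$ be a special conic bundle.
\begin{enumerate}
\item\label{special:1}
If $\mult_o\Delta\le1$, then the fiber $\pi^{-1}(o)$ is reduced and $W$ is smooth along it.
\item\label{special:2}
If $W$ has isolated singularities, then $\Delta$ is reduced and $\rk\Cl(W)=\rho(S)+1+k$, where $k$ is the number of split components.
\item\label{special:3}
If $W$ has isolated singularities and $k=0$, then $K_S^2\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ vanishes at $o$, then $\mult_o\Delta\ge2$. Otherwise we can choose a frame near $o$ with $\alpha(o)\ne0$ and $\beta=0$. Then $\Delta=\{\gamma=0\}$, the fiber is reduced, and $W$ has a singular point over $o$ exactly when $\mult_o\gamma\ge2$. This proves~\ref{special:1}.

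Let $\Gamma=\{e=0\}$ be a multiple component of $\Delta$. If $Q$ is not identically zero on $\Gamma$, then $W$ is singular along a curve by the above. If $Q=eQ'$, then $W$ is singular along $\{e=w=Q'=0\}$. Hence $\Delta$ is reduced in~\ref{special:2}. Consequently, the pull-back of a prime divisor on $S$ is a prime divisor, except that the pull-back of a split component is a sum of two. The group $\Cl(W)$ maps onto the Picard group of the generic fiber, which is $\ZZ$. The kernel is generated by the components of these pull-backs, and the relations come from rational functions on $S$. So the kernel has rank $\rho(S)+k$. This proves~\ref{special:2}.

For~\ref{special:3}, let $\Delta_i$ be the connected components of $\Delta$. Then
\[
2K_S^2=(K_S+\Delta)\cdot\Delta=\sum_i\bigl(2\p(\Delta_i)-2\bigr).
\]
Suppose that $\p(\Delta_i)=0$. Then $\Delta_i$ is a tree of smooth rational curves, so one of its components $\Gamma$ contains at most one singular point of $\Delta$. By~\ref{special:1}, the lines in the fibers form an \'etale double cover of $\Gamma\setminus\Sing(\Delta)$. This curve is simply connected, so $\Gamma$ is split, a contradiction.
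\end{proof}

\begin{remark}
\label{rem:local}
Let $P\in W$ be a singular point and let $o:=\pi(P)$. Then $w=0$ at $P$, so we may choose the frame so that $P$ is the point $(v:z:w)=(0:1:0)$. Denote by $\alpha_d,\beta_d,\gamma_d$ the terms of degree $d$ of $\alpha,\beta,\gamma$ in local coordinates $x_1,x_2$ at $o$. Since $P$ is singular, $\beta_0=\gamma_0=\gamma_1=0$. The rank of $P$ is at least $3$ if and only if the quadratic form
\begin{equation}
\label{eq:ternary}
\alpha_0v^2+2\beta_1(x_1,x_2)v+\gamma_2(x_1,x_2)
\end{equation}
is not the square of a linear form. If it is a square, then $\beta_1^2-\alpha_0\gamma_2=0$, that is, $\mult_o\Delta\ge3$.
\end{remark}

The next proposition uses an elementary transformation in the spirit of \cite{Sarkisov}. For nodes and cusps such transformations appear in \cite[\S~4]{CPS} and \cite[Theorem~4.13]{P:sextic}. For higher \types{A}{n}-points the discriminant may have a triple point, and then the exceptional curve becomes a component of the new discriminant.

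\begin{proposition}
\label{prop:step}
Let $\pi\colon W\to S$ be a special conic bundle without split components, all of whose singular points are of type \types{cA}{1}. Let $P\in\Sing(W)$ and let $\sigma\colon S'\to S$ be the blowup of $o=\pi(P)$. Then there is a special conic bundle $W'\to S'$ with the same two properties such that $W'$ is birational to $W$ and
\[
\#\Sing(W')\ge\#\Sing(W)-1.
\]
\end{proposition}

\begin{proof}
Let $E$ be the exceptional curve and let $\varepsilon_1,\varepsilon_2$ be a frame as in Remark~\ref{rem:local}. Define $\UUU'$ to be $\sigma^*\UUU$ outside $E$ and $\OOO\varepsilon_1\oplus\OOO(E)\varepsilon_2$ near $E$. Then $\det\UUU'\simeq\OOO_{S'}(K_{S'})$. After a linear change of $x_1,x_2$, any given point of $E$ lies in the chart $x_1=e$, $x_2=e\eta$. There the form $Q$ on $\UUU'$ gives the equation
\begin{equation}
\label{eq:new}
w^2=\alpha v^2+2\frac{\beta}{e}\,vz+\frac{\gamma}{e^2}\,z^2.
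\end{equation}
Its coefficients are regular. Thus we get a special conic bundle $W'\to S'$ which coincides with $W$ over $S'\setminus E$.

\emph{Singularities of $W'$.}
The part $z\neq0$ of \eqref{eq:new} is a chart of the blowup of $W$ at $P$. Hence its singular points are of type \types{cA}{1}. Consider a singular point with $e=z=0$. At this point $w=0$, so we may put $v=1$, and $\alpha_0=0$. We have
\[
\alpha=e\,\alpha_1(1,\eta)+O(e^2),\qquad \beta/e=\beta_1(1,\eta)+O(e).
\]
Therefore, when $\alpha_0=0$, the singular points with $e=z=0$ correspond exactly to the common zeros of $\alpha_1$ and $\beta_1$ on $E$. These linear forms are not both zero, since otherwise $W$ would be singular along the whole line $w=0$ over $o$. So there is at most one such point. If it exists, we place it at $\eta=0$. Then $\alpha_1=\lambda x_2$ and $\beta_1=\mu x_2$ with $(\lambda,\mu)\neq(0,0)$, and the quadratic part of the equation is
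\[
w^2-\eta(\lambda e+2\mu z)-(\text{a quadratic form in $e,z$}).
\]
It has rank at least $3$. The point is an isolated singularity, so it is of type \types{cA}{1}.

\emph{Split components.}
Only $E$ has to be considered. The surface over $E$ is
\[
w^2=\alpha_0v^2+2\beta_1(1,\eta)vz+\gamma_2(1,\eta)z^2.
\]
Suppose that $E$ lies in the discriminant, so that $\beta_1^2=\alpha_0\gamma_2$. Since \eqref{eq:ternary} is not a square, $\alpha_0=0$, $\beta_1=0$ and $\rk\gamma_2=2$. Then $\gamma_2(1,\eta)$ is not a square in $\CC(\eta)$, and $E$ is not split.

\emph{The number of singular points.}
If $\alpha_0\ne0$, then $\pi^{-1}(o)$ is a pair of distinct lines, and $P$ is the only singular point of $W$ on it. If $\alpha_0=0$, then the other singular points of $W$ over $o$ are the points $(1:z:0)$ for which the linear form $\alpha_1+2z\beta_1$ is zero. There is at most one of them. If there is one, then $\alpha_1$ and $\beta_1$ have a common zero on $E$, so $W'$ has a singular point over $E$. The inequality follows.
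\end{proof}

\begin{corollary}
\label{cor:special}
Let $W\to S$ be a special conic bundle without split components, all of whose singular points are of type \types{cA}{1}. Then $\#\Sing(W)\le K_S^2$ and $W$ is not rational.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:step} as long as the threefold is singular. Each step lowers $K_S^2$ by one. By Lemma~\ref{lem:special}\ref{special:3}, after $n\le K_S^2$ steps we reach a special conic bundle $W_n\to S_n$ with $W_n$ smooth. Hence $\#\Sing(W)\le n\le K_S^2$. This conic bundle is standard by Lemma~\ref{lem:special}\ref{special:2}, and its discriminant curve lies in $|-2K_{S_n}|$. So Theorem~\ref{thm:CKPZ} applies.
\end{proof}

\section{Sextics in $\PP(1^2,2^2,3)$}

If the equation of a sextic contains $w^2$, then we can write it as
\[
w^2=F(s,t,u,v),\qquad F=c(u,v)+q(s,t;u,v)+(\text{terms of degree $\le1$ in $u,v$}).
\]
Here $c$ is a cubic form, and $q$ is quadratic in $s,t$ and quadratic in $u,v$.

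\begin{definition}
\label{def:adm}
A sextic is \emph{admissible} if it has such an equation and the quadratic form $q(s,t;u_0,v_0)$ is nondegenerate for every $(u_0:v_0)\in\PP^1$ with $\nabla c(u_0,v_0)=0$.
\end{definition}

Adding quadratic forms in $s,t$ to $u$ and $v$ changes $q$ by a combination of the partial derivatives of $c$. So the definition does not depend on the coordinates. The discriminant of $q(s,t;u_0,v_0)$ vanishes at some point $(u_0:v_0)$, hence $c\neq0$ for an admissible sextic. In particular, $F$ is not a square, and the sextic is reduced and irreducible.

\begin{lemma}
\label{lem:adm}
If $X$ is admissible, then $X^\circ$ has only hypersurface singularities, and the singular points of $X$ outside $X^\circ$ are finitely many moderate points of index $2$. Conversely, a terminal sextic whose non-Gorenstein points are moderate is admissible.
\end{lemma}

\begin{proof}
The charts $s=1$ and $t=1$ of $X$ are hypersurfaces in $\CC^4$. At the points with $s=t=0$ and $w\ne0$ the variety $X$ is smooth. The remaining points correspond to the roots of $c$. Let $(0:1)$ be a root of multiplicity $m$. Near the corresponding point, $X$ is the quotient of $\{w^2=F(s,t,u,1)\}$ by the change of sign of $s,t,w$. If $m=1$, we can eliminate $u$ and get a point of type $\frac12(1,1,1)$. If $m>1$, the equivariant Morse lemma with parameter $u$ brings the equation to the form $w^2=st+u^m$. In both cases the point is moderate.

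The converse is contained in \cite[Proposition~5.2]{P:sextic}. By that proposition, a terminal sextic has an equation $w^2=F$ with $c\ne0$, and the point given by a multiple root $(u_0:v_0)$ of $c$ is moderate only if $q(s,t;u_0,v_0)$ has rank $2$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Corollary~5.6]{P:sextic}}]
\label{lem:nonadm}
A reduced irreducible sextic which is not admissible is rational or a cone.
\end{lemma}

\begin{proof}
It is enough to find coordinates in which the equation has degree $\le1$ in $v$ or in $w$. This is clear if $w^2$ does not occur. Otherwise we may assume that $\nabla c(0,1)=0$ and $q(s,t;0,1)=l^2$, where $l$ is a linear form in $s,t$, possibly zero. Then $F=l^2v^2+2Bv+C$ with $B,C\in\CC[s,t,u]$. Replacing $w$ by $w+lv$, we get $w^2+2(lw-B)v-C=0$.
\end{proof}

As in \cite[Theorem~5.8]{P:sextic}, we now project from a non-Gorenstein point. We do this by explicit equations, so that no assumption on $X^\circ$ is needed. Let $\Sigma\subset\FF_2$ be the negative section of the Hirzebruch surface and let $\Lambda$ be a fiber of the ruling $\FF_2\to\PP^1$.

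\begin{proposition}
\label{prop:model}
Let $X$ be admissible. There exist a special conic bundle $\pi\colon W\to\FF_2$ and an open embedding $X^\circ\subset W$ over $\PP^1_{s,t}$ such that
\begin{enumerate}
\item\label{model:1}
$W$ is smooth along $W\setminus X^\circ$;
\item\label{model:2}
$W\setminus X^\circ$ is the union of two prime divisors, namely $\pi^{-1}(\Sigma)$ and a rational surface $Z$ of degree $2$ over $\FF_2$.
\end{enumerate}
In particular, $X$ is unirational.
\end{proposition}

\begin{proof}
Let $m$ be the largest multiplicity of a root of $c$. We may assume that
\[
c=uv^2+2u^2v\quad(m=1),\qquad c=2u^2v\quad(m=2),\qquad c=u^3\quad(m=3).
\]
Write $F=Av^2+2Bv+C$ with $A,B,C\in\CC[s,t,u]$, and put $q_0:=q(s,t;0,1)$. If $m=1$, then $A=u+q_0$. If $m\ge2$, then $A=q_0$, and $q_0$ has two distinct roots.

Let $s,t,u,y$ be the Cox coordinates on $\FF_2$, of classes $\Lambda$, $\Lambda$, $\Sigma+2\Lambda$, $\Sigma$. Let $\tilde A,\tilde B,\tilde C$ be the homogenizations of $A,B,C$ of degrees $1,2,3$ in $u,y$. Put
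\[
\begin{array}{llll}
(\alpha,\beta,\gamma):=(y\tilde A,\ \tilde B,\ \tilde C/y), & L_1:=\Sigma+\Lambda, & L_2:=\Sigma+3\Lambda & \text{if } m=1,\\[3pt]
(\alpha,\beta,\gamma):=(\tilde A/y,\ \tilde B,\ y\tilde C), & L_1:=\Lambda, & L_2:=2\Sigma+3\Lambda & \text{if } m\ge2.
\end{array}
\]
Then $\alpha,\beta,\gamma$ are regular sections of $2L_1$, $L_1+L_2$, $2L_2$, and $L_1+L_2\sim-K_{\FF_2}$. They define a quadratic form on $\OOO(-L_1)\oplus\OOO(-L_2)$. Let $W$ be the threefold \eqref{eq:special}.

Near $\Sigma$ we put $u=1$. If $m\le2$, then $\beta^2-\alpha\gamma=1$ on $\Sigma$, so $\pi$ is smooth over $\Sigma$. If $m=3$, then
\[
\alpha=q_0,\qquad\beta=O(y),\qquad\gamma=y+O(y^2),\qquad \beta^2-\alpha\gamma=-q_0y+O(y^2).
\]
In this case $\pi^{-1}(\Sigma)$ is the irreducible surface $w^2=q_0v^2$. This surface is smooth where $v\neq0$, and at its points with $v=0$ the derivative of \eqref{eq:special} with respect to $y$ is nonzero. So in all cases $\pi$ is a special conic bundle, $\pi^{-1}(\Sigma)$ is irreducible, and $W$ is smooth along it.

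Outside $\Sigma$ we put $y=1$, and the equation is $w^2=Av^2+2Bvz+Cz^2$. The part $z\ne0$ is $X^\circ$. The part $z=0$ is the Cartier divisor $w^2=A$. By the description of $A$, this is a smooth irreducible rational surface, so $W$ is smooth along it. Let $Z$ be its closure. Finally, the base change of $\pi$ to $Z$ has a section, so $W$ is dominated by a rational threefold.
\end{proof}

\begin{lemma}
\label{lem:fact}
Let $X$ be admissible with isolated singularities. Then $X$ is $\QQ$-factorial if and only if the discriminant $\Delta$ of $W\to\FF_2$ has no split components.
\end{lemma}

\begin{proof}
The variety $X$ is normal and $X\setminus X^\circ$ is a curve. Hence $\Cl(X)$ is the quotient of $\Cl(W)$ by the classes of $Z$ and $\pi^{-1}(\Sigma)$. These classes are linearly independent, since both are effective and only the first has positive degree on a general fiber. By Lemma~\ref{lem:special}\ref{special:2} we get $\rk\Cl(X)=1+k$, where $k$ is the number of split components.

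On the other hand, $\rk\Pic(X)=1$. Indeed, $H^1(X,\OOO_X)=0$, and $H^2(X,\QQ)\simeq\QQ$ by the Lefschetz theorem, because the complement of $X$ is an affine fourfold with quotient singularities.
\end{proof}

\begin{proposition}
\label{prop:rational}
Let $X$ be admissible and not rational. Then $X$ has isolated singularities and is $\QQ$-factorial.
\end{proposition}

\begin{proof}
Let $\KK:=\CC(\PP^1)$ and let $V$ be the generic fiber of $W\to\FF_2\to\PP^1$. It is a conic bundle over $\PP^1_\KK$ whose discriminant has degree $\Delta\cdot\Lambda=4$. Suppose that $V$ is $\KK$-birational to a smooth surface $V'$ with a conic bundle $V'\to\PP^1_\KK$ having at most three degenerate geometric fibers. Then $K_{V'}^2\ge5$, and $V'(\KK)\ne\varnothing$ by Tsen's theorem applied to a smooth fiber. By Theorem~\ref{thm:Isk} the surface $V'$ is $\KK$-rational, so $X$ is rational. Thus no such $V'$ exists.

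Assume that the singularities of $X$ are not isolated. By Lemma~\ref{lem:adm} and Proposition~\ref{prop:model}, the set $\Sing(W)=\Sing(X^\circ)$ contains a complete curve. The fibers of $X^\circ\to\PP^1$ are affine, so this curve dominates $\PP^1$. By Lemma~\ref{lem:special}\ref{special:1} its image is a multiple component of $\Delta$ dominating $\PP^1$. Hence $V\to\PP^1_\KK$ is smooth outside at most three geometric fibers. Resolving the singularities of $V$ and passing to a relatively minimal model, we obtain a surface $V'$ as above, a contradiction.

So the singularities are isolated and $V$ is smooth. Assume that $X$ is not $\QQ$-factorial. By Lemma~\ref{lem:fact} there is a split component $\Gamma\subset\Delta$. It is not a fiber of the ruling. Indeed, the fiber of $X^\circ$ over $(s_0:t_0)$ is the surface $w^2=F(s_0,t_0,u,v)$, which is irreducible because the right hand side has degree $3$. This surface is dense in the fiber of $W$ by Proposition~\ref{prop:model}\ref{model:2}. Hence $\Gamma$ dominates $\PP^1$. A component of $\pi^{-1}(\Gamma)$ gives a curve on $V$ which is geometrically a union of $(-1)$-curves lying in distinct fibers. Contracting it, we again obtain a surface $V'$ as above.
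\end{proof}

\section{Cubic threefolds}

In this section we treat the sextics with a singular point of rank $\le2$.

\begin{setup}
\label{setup:cubic}
Let $\ell(u,v,x)$ be a linear form, possibly zero, and let
\[
G(u,v,x,z)=G_3+zG_2+z^2G_1+z^3G_0
\]
be a cubic form, where $G_d$ is a form of degree $d$ in $u,v,x$. Define a sextic $X\subset\PP(1^2,2^2,3)$ and a cubic $Y\subset\PP^4$ by
\begin{align}
\label{eq:X}
X\colon\quad& w^2=s^2\ell(u,v,st)^2+G(u,v,st,t^2),\\
\label{eq:Y}
Y\colon\quad& zw^2+2x\,\ell(u,v,x)\,w=G(u,v,x,z).
\end{align}
Putting $t=1$, $s=x$ and replacing $w$ by $w+x\ell$ in \eqref{eq:X}, we get an isomorphism
\begin{equation}
\label{eq:charts}
X\cap\{t\ne0\}\simeq Y\cap\{z\neq0\}.
\end{equation}
We have $c(u,v)=G_3(u,v,0)$. So if $X$ is admissible, then $Y$ does not contain the hyperplane $z=0$. In this case $Y$ is reduced, irreducible and birational to $X$. The point $P:=(1:0:0:0:0)\in X$ is singular, with local equation
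\begin{equation}
\label{eq:atP}
w^2=\ell(u,v,t)^2+G_3(u,v,t)+t^2G_2(u,v,t)+(\text{terms of order}\ge5).
\end{equation}
\end{setup}

\begin{lemma}
\label{lem:form}
Let $X$ be admissible and let $P\in X^\circ$ be a singular point of rank $\le2$. Then, in suitable coordinates, $X$ and $P$ are as in Set-up~\ref{setup:cubic}.
\end{lemma}

\begin{proof}
We have $w=0$ at $P$. After a linear change of $s,t$ and adding multiples of $s^2$ to $u,v$, we get $P=(1:0:0:0:0)$. Then $F(1,t,u,v)$ is the sum of a square $\ell(u,v,t)^2$ and of terms of order $\ge3$. The square gives the first summand in \eqref{eq:X}. A monomial $u^iv^jt^k$ with $i+j+k\ge3$ comes from
\[
u^iv^jt^ks^{6-2i-2j-k}=u^iv^j\,(st)^{6-2i-2j-k}\,(t^2)^{i+j+k-3},
\]
which is a cubic monomial in $u,v,st,t^2$.
\end{proof}

\begin{proposition}
\label{prop:cubic}
In Set-up~\ref{setup:cubic} the following are equivalent:
\begin{enumerate}
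\item
$Y$ is smooth;
\item
$X$ is admissible, $\Sing(X^\circ)=\{P\}$, and $P$ is of type \types{D}{4}, \types{D}{5}, \types{E}{6} or \typeE.
\end{enumerate}
\end{proposition}

\begin{proof}
The singular points of $Y$ on the hyperplane $z=0$ are given by
\begin{equation}
\label{eq:singY}
x\ell=0,\qquad\nabla G_3=2w\nabla(x\ell),\qquad w^2=G_2,
\end{equation}
where the gradients are taken in $u,v,x$. By the last equation, $(u,v,x)\neq0$ at such a point. From \eqref{eq:X} we also find
\begin{equation}
\label{eq:q}
q(s,t;u,v)=\ell(u,v,0)^2\,s^2+\frac{\partial G_3}{\partial x}(u,v,0)\,st+G_2(u,v,0)\,t^2.
\end{equation}

\emph{Step 1: $Y$ is smooth along $x=z=0$ if and only if $X$ is admissible.}
For $x=0$ the equations \eqref{eq:singY} say that $\nabla c(u,v)=0$ and
\[
q(s,t;u,v)=\bigl(\ell(u,v,0)\,s+wt\bigr)^2.
\]
By \eqref{eq:q}, the last equality holds for some $w$ exactly when $q(s,t;u,v)$ is degenerate.

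From now on we assume that $X$ is admissible. Then, by \eqref{eq:q},
\begin{equation}
\label{eq:nozero}
\text{$\ell$ and $\nabla G_3$ have no common zero of the form $(u,v,0)\neq0$.}
\end{equation}

\emph{Step 2: $P$ is the only singular point of $X^\circ$ with $t=0$.}
At such a point we may put $s=1$, and $w=0$. The polynomial $F(1,0,u,v)=\ell(u,v,0)^2+c(u,v)$ vanishes there together with its gradient. By Euler's formula $2\ell^2+3c=0$. Hence $\ell=c=0$, and then $\nabla c=0$. Now $\partial F/\partial t=0$ gives $\partial G_3/\partial x=0$. By \eqref{eq:nozero} we have $u=v=0$.

\emph{Step 3: $Y$ is smooth along $z=0$ if and only if $P$ is of one of the four types.}
Consider the system
\begin{equation}
\label{eq:kappa}
\ell=0,\qquad\nabla G_3=2\kappa\nabla\ell,\qquad\kappa^2=x^2G_2
\end{equation}
in the unknowns $(u,v,x)\ne0$ and $\kappa\in\CC$. It has no solutions with $x=0$, by \eqref{eq:nozero}. For $x\neq0$ it is equivalent to \eqref{eq:singY}, with $\kappa=xw$. In view of Step~1, $Y$ is smooth along $z=0$ if and only if \eqref{eq:kappa} has no solutions.

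If the form $\ell$ is zero, then $P$ has rank $1$. The system has no solutions exactly when $G_3$ defines a smooth plane cubic, that is, when $P$ is of type \typeE.

Let $\ell$ be nonzero, so that $P$ has rank $2$. Write $x$ for $t$ in \eqref{eq:atP}, and take $\ell$ as one of three linear coordinates on the $(u,v,x)$-space. The splitting lemma brings \eqref{eq:atP} to the form $w^2=\ell'^{\,2}+\phi$, where $\phi$ is the critical value of the right hand side as a function of $\ell$. The critical point is $\ell=-\frac12(\partial G_3/\partial\ell)|_{\ell=0}$ up to terms of order $\ge3$. So $\phi=\phi_3+\phi_4+\cdots$, where
\[
\phi_3=G_3\big|_{\ell=0},\qquad
\phi_4=\Bigl(x^2G_2-\tfrac14\bigl(\partial G_3/\partial\ell\bigr)^2\Bigr)\Big|_{\ell=0}.
\]
In these coordinates \eqref{eq:kappa} reads
\[
\ell=0,\qquad\kappa=\tfrac12\,\partial G_3/\partial\ell,\qquad\nabla\phi_3=0,\qquad\phi_4=0,
\]
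and Step~3 follows from Lemma~\ref{lem:DE}.

Finally, by \eqref{eq:charts} and Step~2, $Y$ is smooth outside $z=0$ if and only if $\Sing(X^\circ)=\{P\}$.
\end{proof}

\begin{corollary}
\label{cor:cubic}
Let $X$ be admissible and let $P\in X^\circ$ be a singular point of rank $\le2$. If $\Sing(X^\circ)=\{P\}$ and $P$ is of type \types{D}{4}, \types{D}{5}, \types{E}{6} or \typeE, then $X$ is birational to a smooth cubic threefold. Otherwise $X$ is rational.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:form} and Proposition~\ref{prop:cubic}, it remains to show that $Y$ is rational if it is singular. If $Y$ has a double point, then the projection from it is birational. If $Y$ has a triple point, then it is a cone over a cubic surface. This surface is unirational by Proposition~\ref{prop:model}, hence rational.
\end{proof}

\begin{lemma}
\label{lem:allcubics}
Every smooth cubic threefold can be given by an equation of the form \eqref{eq:Y}. Each of the four types in Proposition~\ref{prop:cubic} occurs for some smooth $Y$.
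\end{lemma}

\begin{proof}
Take a point of the cubic at which the Hessian determinant vanishes. Choose coordinates in which it is $u=v=x=z=0$ and the tangent hyperplane is $z=0$. After adding a linear form to $w$, the equation becomes $zw^2+wN(u,v,x)=G(u,v,x,z)$, where $N$ is a quadratic form. The Hessian determinant at our point is a nonzero multiple of $\det N$. So $\rk N\le2$, and $N=2x\ell$ after a linear change of $u,v,x$.

The type \typeE\ occurs for $\ell=0$ and $G=u^3+v^3+x^3+z^3$. For the other types, fix a nonzero cubic form $\phi_3(v,x)$ and put $\ell=u$, $G=\phi_3+uG'+zG''$, where $G'$, $G''$ are general quadratic forms in $u,v,x,z$. By Bertini's theorem $Y$ is smooth outside $\{u=z=\phi_3=0\}$. A singular point in this set satisfies $2xw=G'$ and $w^2=G''$. So it gives a root $(v:x)$ of $\phi_3$ at which $G'^{\,2}=4x^2G''$, and this is impossible for general $G'$, $G''$. Thus $Y$ is smooth, and $P$ is of type \types{D}{4}, \types{D}{5} or \types{E}{6} according as $\phi_3$ has three, two or one distinct roots.
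\end{proof}

\section{Rationality and nonrationality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not rational. If $X$ is not admissible, then \ref{main:cone} holds by Lemma~\ref{lem:nonadm}. Let $X$ be admissible. By Lemma~\ref{lem:adm} its non-Gorenstein points are moderate, and its Gorenstein singular points are those of $X^\circ$. By Proposition~\ref{prop:rational} they are isolated and $X$ is $\QQ$-factorial. If they all have rank $\ge3$, then they are of type \types{cA}{1} and \ref{main:A} holds. Otherwise \ref{main:cubic} holds by Corollary~\ref{cor:cubic}.

Conversely, $X$ is not rational in the case~\ref{main:cone}. In the other two cases $X$ is admissible by Lemma~\ref{lem:adm}. In the case~\ref{main:cubic} it is birational to a smooth cubic threefold by Corollary~\ref{cor:cubic}, so it is not rational \cite{CG}. In the case~\ref{main:A}, consider the conic bundle $W\to\FF_2$ of Proposition~\ref{prop:model}. Its singular points are of type \types{cA}{1}, and it has no split components by Lemma~\ref{lem:fact}. So $W$ is not rational by Corollary~\ref{cor:special}.
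\end{proof}

\subsection{Sextics with a prescribed discriminant}
\label{sub:XD}
Let $D\in\CC[s,t,u]$ be a weighted form of degree $8$ such that $u^4$ has coefficient $1$ and $D(s,t,0)=p^2$ for a nonzero quartic form $p(s,t)$. Consider the sextic
\[
X_D\colon\quad w^2=uv^2+2pv+(p^2-D)/u.
\]
Here $c=uv^2-u^3$ has distinct roots, so $X_D$ is admissible. Replacing $v$ by $v+u$ gives the normal form used in Proposition~\ref{prop:model}, with $A=u$ and $B^2-AC=D$. Thus $\Delta=\{D=0\}\subset\FF_2\setminus\Sigma$. A component $\Gamma$ of $\Delta$ is split if and only if $u/s^2$ is a square in $\CC(\Gamma)$.

Suppose that $\Delta$ is reduced, has at worst double points, and has no split components. The singularities of $X_D$ are isolated, since a singular curve would give a multiple component of $\Delta$, as in the proof of Proposition~\ref{prop:rational}. By Remark~\ref{rem:local} and Lemma~\ref{lem:fact}, the sextic $X_D$ is as in Theorem~\ref{thm:main}\ref{main:A}.

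\begin{example}
\label{ex:8}
This example is modeled on that of Artin and Mumford \cite{AM}. Let $p_1,p_2$ be quadratic forms in $s,t$ such that $p_1p_2$ has four distinct roots, and let $a_1,a_2$ be general quadratic forms. Put
\[
D:=D_1D_2,\qquad D_i:=u^2+a_iu+p_i^2.
\]
As $a_i$ varies, the curve $\Gamma_i=\{D_i=0\}$ has only the base points $u=p_i=0$, and there $\partial D_i/\partial u=a_i\ne0$. By Bertini's theorem $\Gamma_1$ and $\Gamma_2$ are smooth and meet transversally at $8$ points, none of which lies on $u=0$.

The double cover $u=x^2$ of $\Gamma_i$ is the plane quartic $x^4+a_ix^2+p_i^2=0$. Its only singularities are the two nodes $x=p_i=0$. A reducible nodal quartic has at least three nodes, so this quartic is irreducible. Hence $\Gamma_i$ is irreducible and not split. Thus $X_D$ is as in Theorem~\ref{thm:main}\ref{main:A}. For $u\ne0$ its equation is $uw^2=(uv+p)^2-D$, so it has one node over each of the $8$ points of $\Gamma_1\cap\Gamma_2$.
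\end{example}

\begin{example}
\label{ex:stable}
Put $a:=st$, $n:=s^2+st+t^2$, and
\[
D:=(u-4a)R,\qquad R:=u(u+3n)^2-4an^2.
\]
Then $D(s,t,0)=(4an)^2$. The discriminant of $R$ with respect to $u$ is $-432\,a\,(s+t)^2n^4$. On the fibers $a=0$ of the ruling, $R$ has the double root $u=-3n$. On the fiber $s+t=0$ it has the double root $u=a$. These roots differ from $4a$, so $D$ has no triple root on any fiber with $n\neq0$. On the fibers $n=0$ the only multiple root is $u=0$, and there $\Delta$ has multiplicity $2$ because of the term $4an^2$. Thus $\Delta$ is reduced and has at worst double points.

Put $s=1$ and $\KK:=\CC(t)$. The roots of $R$ have valuation $2/3$ at a zero of $n$, so $R$ is irreducible over $\KK$. On both components of $\Delta$ the function $u/a$ is a square. These components have degrees $1$ and $3$ over $\KK$, and $a=t$ is not a square in an extension of odd degree. So they are not split, and $X_D$ is as in Theorem~\ref{thm:main}\ref{main:A}.

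We claim that $X_D$ is stably rational. The generic fiber of $\pi$ is the conic of the quaternion algebra $(u,D)$ over $\KK(u)$. The identity
\[
u^2D=(u^2-4ua)\bigl(u^2(u+3n)^2-4ua\,n^2\bigr)
\]
shows that $D$ is a norm from $\KK(u)(\sqrt{ua})$. Hence $(u,D)\simeq(a,D)$. Substituting $u=4a+1/x$, we see that $\CC(X_D)$ is the function field of the $\KK$-surface
\[
y_1^2-ay_2^2=h(x),\qquad h(x):=x^3R(4a+1/x).
\]
Here $h$ is an irreducible cubic polynomial whose discriminant equals $a$ up to a square. We may scale $h$ to be monic, since by Tsen's theorem every element of $\KK$ is a norm from $\KK(\sqrt a)$. By \cite[Th\'eor\`eme~1]{BCTSS}, a surface $y_1^2-ay_2^2=h(x)$ with $h$ an irreducible cubic of nonsquare discriminant $a$ is stably $\KK$-rational. This proves the claim.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
The bound in~\ref{more:8} follows from Corollary~\ref{cor:special} applied to $W\to\FF_2$, because $K_{\FF_2}^2=8$. It is attained in Example~\ref{ex:8}. A sextic as in Theorem~\ref{thm:main}\ref{main:cubic} is admissible and not rational, so it is $\QQ$-factorial by Proposition~\ref{prop:rational}. The rest of~\ref{more:cubic} follows from Corollary~\ref{cor:cubic}, Proposition~\ref{prop:cubic} and Lemmas~\ref{lem:allcubics} and~\ref{lem:adm}. Example~\ref{ex:stable} proves~\ref{more:stable}.
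\end{proof}

\begin{remark}
Tschinkel and Zhang constructed stably rational smooth cubic threefolds \cite{TZ}. By Theorem~\ref{thm:more}\ref{more:cubic}, their result gives stably rational sextics in the case~\ref{main:cubic} of Theorem~\ref{thm:main} as well.
\end{remark}

\end{document}
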